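\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{i_{+\infty}}
\newcommand{\im}{i_{-\infty}}
\newcommand{\ipm}{i_{\pm\infty}}

\title{\textbf{A first integral for the traveling waves\\ of an FKPP-type growth model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hannezo et al.\ described branching morphogenesis by a reaction-diffusion system of mobile active particles and immobile inactive ones. Kreten classified its bounded, non-negative traveling waves, using center manifolds, nested invariant regions and a continuation argument along a line of fixed points. We give a short proof of his theorem in full, including uniqueness, the shape of the waves and their exact decay. The wave equations turn out to have a quadratic first integral. It yields the symmetry between the two limits of a wave, and on each relevant level set it leaves a planar system with one saddle and one sink. Only textbook facts about hyperbolic fixed points are used.

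\medskip
\noindent\textbf{Key words}: Traveling wave, reaction-diffusion system, branching morphogenesis, first integral, FKPP-equation.\\
\textbf{MSC2020}: 35C07, 35K57, 34C37, 92C15.
\end{abstract}

\section{Motivation and result}

Many glands grow as networks of ducts, whose tips advance, branch, and stop when they meet another duct. Hannezo \textit{et al.} \cite{Hannezo} showed that these local rules reproduce the statistics of several organs. As a mean-field description they proposed a system that reads, in one dimension and after rescaling,
\begin{equation}\label{eq:pde}
\begin{aligned}
A_t&=A_{xx}+A-A(A+I),\\
I_t&=A(A+I)+rA .
\end{aligned}
\end{equation}
Here $A$ is the density of active particles (the tips), $I$ is the density of inactive particles (the ducts), and $r\ge0$. For $I=0$, the first line is the FKPP-equation \cite{Fisher,KPP}. A traveling wave $A=a(z)$, $I=i(z)$, with $z=x-ct$ and $c>0$, solves
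\begin{equation}\label{eq:wave}
\begin{aligned}
0&=a''+ca'+a-a(a+i),\\
0&=ci'+a(a+i)+ra .
\end{aligned}
\end{equation}
Every constant pair $(0,K)$ is a solution, so it is not clear in advance which states a wave can connect. Kreten settled this question.

\begin{theorem}[{\cite[Theorem 1.1]{Kreten}}]\label{thm:main}
Let $r\ge0$, $c>0$ and $i_c:=\max\{0,1-c^2/4\}$.
\begin{enumerate}
\item For $\ip\in[i_c,1)$ and $\im=2-\ip$, System \eqref{eq:wave} has a bounded, positive solution $(a,i)\in C^\infty(\R,\R^2)$ with
\[
\lim_{z\to\pm\infty}a(z)=0,\qquad \lim_{z\to\pm\infty}i(z)=\ipm .
\]
It is unique up to translation.
\item The function $i$ is strictly decreasing. The function $a$ has exactly one critical point, its global maximum.
\item Set $\mu_{\pm\infty}:=-\frac c2+\sqrt{\frac{c^2}{4}+\ipm-1}$. There are $C_\pm>0$ such that $a(z)\sim C_-e^{\mu_{-\infty}z}$ as $z\to-\infty$, and, as $z\to+\infty$,
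\[
a(z)\sim
\begin{cases}
C_+\,e^{\mu_{+\infty}z}&\text{if } c^2/4+\ip-1>0,\\
C_+\,z\,e^{-cz/2}&\text{if } c^2/4+\ip-1=0.
\end{cases}
\]
At both ends $i-\ipm=O(a)$, so the distance of $(a,i)$ from its limit has exactly these orders.
\item Every bounded, non-negative, non-constant and twice differentiable solution of \eqref{eq:wave} on $\R$ is one of these waves.
\end{enumerate}
\end{theorem}

The proof in \cite{Kreten} takes place in the three-dimensional phase space of $(a,a',i)$, where no fixed point is hyperbolic. It computes center manifolds, builds nested invariant triangles for frozen values of $i$, and constructs an attractor by continuation from almost constant solutions. It then shows that the unstable manifolds enter this attractor. The critical tail is reached by a further limit. We know of no other proof; the sequel \cite{Kreten2}, where the inactive particles diffuse, takes Theorem \ref{thm:main} as its starting point.

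We replace all of these steps by one observation: the quantity
\begin{equation}\label{eq:H}
H:=a'+ca+\frac{a^2}{2c}+\frac{c}{2(1+r)}\Big(a+i-1+\frac{a'}{c}\Big)^2
\end{equation}
is constant along every solution of \eqref{eq:wave}.

The closest precursor is in \cite{Kreten} itself. Its Proposition 3.2 gives integral identities between two zeros of $a'$, and the formula for $\ip$ in its Lemma 6.6 amounts to the restriction of $H$ to the plane $a'=0$. The step added here is to keep the terms in $a'$. The identity then holds at every point and removes a dimension. Such reductions are classical for epidemic waves with immobile susceptibles, see K\"all\'en \cite{Kallen}, and \cite[Section 3.1]{BRR} for the use of a cumulative density as the unknown. A related correspondence with scalar waves is used for a different system in \cite{GIM}. Once we are in the plane, we use the classical trapping argument for FKPP-fronts \cite{KPP,AW}.

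\section{Outline of the paper}

Section \ref{sec:limits} verifies the first integral and finds the admissible limits. Section \ref{sec:orbit} constructs the wave in the plane and determines its shape. Section \ref{sec:tails} computes the tails, and Section \ref{sec:end} collects the results. Section \ref{sec:disc}, which is not part of the proof, relates the waves to scalar FKPP-fronts.

A twice differentiable solution of \eqref{eq:wave} is smooth, by repeated use of the equations. We will use twice that an integrable function with bounded derivative vanishes at $\pm\infty$. We also need two standard facts about a fixed point $p$ of a smooth planar vector field, see \cite[Chapter 13]{CL}.
\begin{itemize}
\item[(A)] \textit{Saddle.} Suppose the Jacobian at $p$ has one negative eigenvalue and one eigenvalue $\mu>0$, the latter with eigenvector $\mathbf e$. Up to translation, exactly two non-constant solutions tend to $p$ as $z\to-\infty$. They have the form $p\pm Ce^{\mu z}(\mathbf e+o(1))$ with $C>0$, one for each sign.
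\item[(B)] \textit{Sink.} Suppose both eigenvalues have real part less than $-\gamma<0$. Then every solution that tends to $p$ as $z\to+\infty$ equals $p+O(e^{-\gamma z})$.
\end{itemize}

\section{The first integral and the limits}\label{sec:limits}

We abbreviate
\begin{equation}\label{eq:v}
k:=\frac{1+r}{c},\qquad v:=a+i-1+\frac{a'}{c},
\end{equation}
so that $H=a'+ca+\frac{a^2}{2c}+\frac{v^2}{2k}$.

\begin{lemma}[First integral]\label{lem:H}
A smooth pair $(a,i)$ solves \eqref{eq:wave} if and only if $v'=-ka$ and $H$ is constant.
\end{lemma}

\begin{proof}
The sum of the two equations in \eqref{eq:wave} is $0=c(v'+ka)$. Since $a+i-1=v-a'/c$, the first equation reads
\begin{equation}\label{eq:av}
a''+\Big(c+\frac ac\Big)a'-av=0 .
\end{equation}
If $v'=-ka$, then the left-hand side of \eqref{eq:av} is $H'$.
\end{proof}

\begin{proposition}[Admissible limits]\label{prop:limits}
Let $(a,i)$ be a bounded, non-negative and non-constant solution of \eqref{eq:wave}. Then $a>0$, and $(a,a',i)\to(0,0,\ipm)$ as $z\to\pm\infty$, where
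\[
\im+\ip=2,\qquad \ip\in[i_c,1).
\]
\end{proposition}

\begin{proof}
At a zero of $a\ge0$ also $a'$ vanishes. Uniqueness for the first equation would then give $a\equiv0$, and $i$ would be constant. Hence $a>0$, so $i$ and $v$ are strictly decreasing. In particular, the limits $\ipm$ exist.

If the monotone function $v$ were unbounded, then $a'=c(v+1-a-i)$ would have an infinite limit at one end, although $a$ is bounded. So $v$ and $a'$ are bounded. Then $a=-v'/k$ is integrable and vanishes at $\pm\infty$. Now $a'=c(v+1-a-i)$ has limits at $\pm\infty$, which must be zero. Thus $v(\pm\infty)=\ipm-1$, and Lemma \ref{lem:H} gives
\begin{equation}\label{eq:level}
(\im-1)^2=2kH=(\ip-1)^2 .
\end{equation}
As $\im>\ip$, this means $\im-1=1-\ip>0$.

Clearly $\ip\ge0$. Suppose that $\ip<1-c^2/4$. The positive function $g:=e^{cz/2}a$ solves $g''=(c^2/4-1+a+i)g$, so $g''\le-\varepsilon g$ on some half-line $[z_1,\infty)$, with $\varepsilon>0$. Being positive and concave there, $g$ is non-decreasing. Hence $g''\le-\varepsilon g(z_1)$, and $g$ eventually becomes negative, a contradiction.
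\end{proof}

\section{The trajectory in the plane}\label{sec:orbit}

From now on, fix $\ip\in[i_c,1)$ and $\im=2-\ip$, and set
\[
\delta:=1-\ip\in(0,c^2/4],\qquad M:=2\delta/k .
\]

\subsection{Reduction and construction}

By \eqref{eq:level}, a wave with these limits lies on the level set $H=\delta^2/(2k)$. In terms of $u:=(v+\delta)/k$, the two conditions $v'=-ka$ and $H=\delta^2/(2k)$ become
\begin{equation}\label{eq:plane}
u'=-a,\qquad a'=\delta u-ca-N,\qquad\text{where } N:=\frac k2u^2+\frac{a^2}{2c}\ge0 .
\end{equation}
The definition of $v$ becomes
\begin{equation}\label{eq:i}
i=\ip+ku-a-\frac{a'}{c}.
\end{equation}
By Lemma \ref{lem:H}, the solutions of \eqref{eq:wave} on this level set correspond one-to-one, through \eqref{eq:i}, to the solutions of \eqref{eq:plane}. The fixed points of \eqref{eq:plane} are $(u,a)=(M,0)$ and $(0,0)$. They correspond to $i=\im$ and $i=\ip$, respectively.

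Since $0<\delta\le c^2/4$, there are real numbers $0<\lambda\le\Lambda$ with $\lambda+\Lambda=c$ and $\lambda\Lambda=\delta$. Note that $\lambda=-\mu_{+\infty}$. System \eqref{eq:plane} gives $(\lambda u-a)'=-\Lambda(\lambda u-a)+N$, and the same with $\lambda$ and $\Lambda$ exchanged. That is,
\begin{equation}\label{eq:factor}
\big[e^{\Lambda z}(\lambda u-a)\big]'=e^{\Lambda z}N,\qquad
\big[e^{\lambda z}(\Lambda u-a)\big]'=e^{\lambda z}N .
\end{equation}
The first identity will trap the trajectory, and the second will give its tail.

\begin{proposition}[The connecting orbit]\label{prop:orbit}
Up to translation, exactly one solution of \eqref{eq:plane} tends to $(M,0)$ as $z\to-\infty$ and has $a>0$ near $-\infty$. It exists on $\R$, satisfies $0<a<\lambda u<\lambda M$, and tends to $(0,0)$ as $z\to+\infty$.
\end{proposition}

\begin{proof}
The Jacobian at $(M,0)$ is $\left(\begin{smallmatrix}0&-1\\-\delta&-c\end{smallmatrix}\right)$, with eigenvalues $-c/2\pm\sqrt{c^2/4+\delta}$ of opposite signs. The positive one is $\mu_{-\infty}$, with eigenvector $(-1,\mu_{-\infty})$. So (A) gives existence and uniqueness, together with
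\begin{equation}\label{eq:left}
a(z)\sim C_-e^{\mu_{-\infty}z}\qquad(z\to-\infty),\quad C_->0 .
\end{equation}

The function $\lambda u-a$ is positive near $-\infty$. By the first identity in \eqref{eq:factor}, it stays positive as long as the solution exists. Suppose that $a$ has a first zero. There $u>0$, because $\lambda u>a$, and $u<M$, because $u$ has been decreasing. Thus $a'=\frac k2u(M-u)>0$ at this point, which is impossible at a first zero. Hence $0<a<\lambda u<\lambda M$ throughout, and the solution is global.

The decreasing function $u$ converges as $z\to+\infty$. So $a=-u'$ is integrable, has a bounded derivative, and tends to zero. The limit of $(u,a)$ is a fixed point with $u<M$, that is, the origin.
\end{proof}

Let $(u,a)$ denote this solution and define $i$ by \eqref{eq:i}. Then $(a,i)$ is a smooth, bounded solution of \eqref{eq:wave}, and $(a,a',i)\to(0,0,\ipm)$ as $z\to\pm\infty$.

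\subsection{The shape of the wave}

\begin{lemma}\label{lem:shape}
We have $i>0$ and $i'<0$ on $\R$. The function $a'$ has exactly one zero, where it changes sign from positive to negative.
\end{lemma}

\begin{proof}
By the second equation in \eqref{eq:wave},
\[
c\,\big(e^{-u/c}\,i\big)'=e^{-u/c}(ci'+ai)=-e^{-u/c}a(a+r)<0 .
\]
So $e^{-u/c}i$ decreases strictly to $\ip\ge0$. Hence $i>0$, and $ci'=-a(a+i+r)<0$.

With $\rho:=e^{cz-u/c}$, Eq.\ \eqref{eq:av} reads $(\rho a')'=\rho av$, where $v=ku-\delta$ decreases strictly from $\delta$ to $-\delta$. So $\rho a'$ first increases strictly from its limit $0$ at $-\infty$, and afterwards decreases strictly. It must become negative, since $a>0$ and $a(+\infty)=0$.
\end{proof}

\section{Asymptotics at the two ends}\label{sec:tails}

The tail of $a$ at $-\infty$ is given by \eqref{eq:left}. At $+\infty$, one computation covers both the critical case $\lambda=\Lambda$ and the non-critical case $\lambda<\Lambda$.

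\begin{proposition}[Tails]\label{prop:tails}
The integral $J:=\int_\R e^{\lambda z}N\,dz$ is finite and positive. As $z\to+\infty$,
\[
a(z)\sim\frac{\lambda J}{\Lambda-\lambda}\,e^{-\lambda z}\quad\text{if }\lambda<\Lambda,
\qquad
a(z)\sim\lambda J\,z\,e^{-\lambda z}\quad\text{if }\lambda=\Lambda=\frac c2 .
\]
Moreover, $i-\ipm=O(a)$ as $z\to\pm\infty$.
\end{proposition}

\begin{proof}
The eigenvalues of \eqref{eq:plane} at the origin are $-\lambda$ and $-\Lambda$. By (B) with $\gamma=2\lambda/3$, we have $N=O(e^{-4\lambda z/3})$ as $z\to+\infty$. Since $N$ is also bounded and positive, $0<J<\infty$.

Let $y:=e^{\lambda z}u$, so that $y'=e^{\lambda z}(\lambda u-a)>0$. Integrating the second identity in \eqref{eq:factor} from $-\infty$ gives
\[
y'+(\Lambda-\lambda)y=e^{\lambda z}(\Lambda u-a)\longrightarrow J\qquad(z\to+\infty).
\]
If $\lambda=\Lambda$, then $y'\to J$ and $y\sim Jz$. If $\lambda<\Lambda$, then $y$ is increasing and bounded, so it converges. Then $y'$ converges too, necessarily to $0$, and $y\to J/(\Lambda-\lambda)$. In both cases $y'/y\to0$, so $a=e^{-\lambda z}(\lambda y-y')\sim\lambda e^{-\lambda z}y$, as claimed.

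Finally, $ci'=-a(a+i+r)=O(a)$. At each end, the tail integral of $a$ is $O(a)$, by the asymptotics just proved and by \eqref{eq:left}. Hence $i-\ipm=O(a)$.
\end{proof}

\section{Concluding the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ip\in[i_c,1)$. Proposition \ref{prop:orbit} and Eq.\ \eqref{eq:i} give a smooth, bounded wave with the required limits and with $a>0$. Lemma \ref{lem:shape} gives $i>0$ and Part 2. Part 3 is \eqref{eq:left} together with Proposition \ref{prop:tails}, since $\lambda=-\mu_{+\infty}$, and since $\lambda=\Lambda$ exactly when $c^2/4+\ip-1=0$.

Conversely, take any bounded, non-negative, non-constant solution of \eqref{eq:wave}. By Proposition \ref{prop:limits}, it has $a>0$ and limits $\ip\in[i_c,1)$, $\im=2-\ip$. By \eqref{eq:level}, it yields a solution $(u,a)$ of \eqref{eq:plane} with $\delta=1-\ip$. This solution tends to $(M,0)$ as $z\to-\infty$, because $v(-\infty)=\delta$. So it is a translate of the orbit in Proposition \ref{prop:orbit}, and $i$ is determined by \eqref{eq:i}. This proves Part 4 and the uniqueness in Part 1.
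\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Relation to scalar FKPP-fronts}

Both \cite{Hannezo} and \cite{Kreten} point out how closely the waves resemble FKPP-fronts. The first integral turns this into an exact correspondence. The variable $u(z)=\int_z^\infty a$ is the active mass ahead of $z$, and \eqref{eq:plane} says that
\[
u''+cu'-\frac{(u')^2}{2c}+\frac k2\,u(M-u)=0 .
\]
The Cole--Hopf substitution $U:=1-e^{-u/(2c)}$ removes the gradient term and gives $U''+cU'+f(U)=0$, with
\[
f(U)=-(1-U)\log(1-U)\,\big[\delta+(1+r)\log(1-U)\big].
\]
Between its zeros $0$ and $1-e^{-\delta/(1+r)}$, this function satisfies the KPP condition $0<f(U)\le f'(0)U$, where $f'(0)=\delta$. The threshold $\ip\ge1-c^2/4$ is therefore the familiar condition $c\ge2\sqrt{f'(0)}$. The rate $r$ does not enter $f'(0)$, which explains why it affects neither the minimal speed nor the decay rates.

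\subsection{Scope of the method}

The first integral concerns the wave equations only, and we make no claim about stability under \eqref{eq:pde}. It also relies on the inactive particles being immobile. With a small diffusion of $I$, the fronts with $\ip=0$ constructed in \cite{Kreten2} have $\im<2$, so the symmetry \eqref{eq:level} is lost.

\end{document}
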